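\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{introdefn}[introthm]{Definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\C}{\mathrm{C}^*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
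\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Elliott intertwining beyond countability]{Elliott intertwining for actions of $\C$-tensor categories beyond countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Elliott intertwining theorem of Gir\'on Pacheco and Neagu to all $\C$-tensor categories generated by fewer than $\fp$ objects. We extend its sequential and asymptotic forms to all actions, on possibly non-separable algebras, generated by fewer than $\fb$ elements. The bound $\fb$ is optimal: a free abelian group of rank $\fb$ has two actions on $\cO_2$ which satisfy the hypotheses of the asymptotic theorem but are not cocycle conjugate. We also characterise the discrete groups for which the sequential and asymptotic theorems hold on separable unital algebras.
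\end{abstract}
\maketitle

\section*{Introduction}

Since the classification of AF-algebras (\cite{ElliottAF}), intertwining arguments have been the standard way of passing from morphisms of $\C$-algebras to isomorphisms (see \cite[Section 2.3]{Rordam} and \cite{AbstractElliott}). Szab\'o developed them for cocycle morphisms between group actions (\cite{Szabo}), and his version underlies the dynamical Kirchberg--Phillips theorem (\cite{GabeSzabo}).

For actions of a $\C$-tensor category $\cC$, the corresponding result is due to Gir\'on Pacheco and Neagu (\cite[Theorem D]{GN}). It states that two extendible cocycle morphisms between separable $\cC$-$\C$-algebras whose compositions are approximately inner are approximately unitarily equivalent to mutually inverse cocycle conjugacies. There is also an asymptotic version (\cite[Theorem 7.4]{GN}). In both, $\cC$ is semisimple with countably many isomorphism classes of simple objects.

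These statements make sense for every $\cC$ and all $\C$-algebras, and in this paper we ask how far they remain true. The answer involves two cardinals, the pseudo-intersection number $\fp$ and the bounding number $\fb$. They satisfy $\aleph_1\leq\fp\leq\fb\leq2^{\aleph_0}$, and Martin's axiom implies $\fp=2^{\aleph_0}$. Approximate unitary equivalence is defined with nets, as in \cite{GN}, and we add the word \emph{sequentially} when a sequence of unitaries suffices. In the setting of \cite{GN} there is no difference. The \emph{weight} of an action is the least number of bimodule elements which generate it (Definition \ref{def:weight}).

\begin{introthm}\label{thm:A}
Let $(A,F,J)$ and $(B,G,I)$ be actions of a $\C$-tensor category $\cC$, and let $\phi:(A,F,J)\to(B,G,I)$ and $\psi:(B,G,I)\to(A,F,J)$ be cocycle morphisms.
\begin{enumerate}
\item Suppose that $A$ and $B$ are separable, that $\cC$ is generated by fewer than $\fp$ objects, and that $\psi\phi$ and $\phi\psi$ are approximately inner. Then $\phi$ and $\psi$ are sequentially approximately unitarily equivalent to mutually inverse cocycle conjugacies.
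\item The same conclusion holds, without separability, if both actions have weight less than $\fb$ and both compositions are sequentially approximately inner.
\item If both actions have weight less than $\fb$, both compositions are asymptotically inner, and $\phi$ is extendible, then $\phi$ and $\psi$ are asymptotically unitarily equivalent to mutually inverse cocycle conjugacies.
\end{enumerate}
\end{introthm}

Part (i) contains \cite[Theorem D]{GN} and part (iii) contains \cite[Theorem 7.4]{GN}. One might hope that no bound on the size is needed once each composition is implemented by a single path of unitaries. Our second result disproves this in ZFC, at exactly the cardinal $\fb$.

\begin{introthm}\label{thm:B}
Let $\Gamma$ be the free abelian group of rank $\fb$. There are actions $\alpha$ and $\beta$ of $\Gamma$ on $\cO_2$, and unital equivariant $^*$-homomorphisms between them in both directions, such that both compositions are asymptotically inner as cocycle morphisms, but $\alpha$ and $\beta$ are not cocycle conjugate.

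Moreover, $\cO_2\rtimes_\alpha\Gamma$ and $\cO_2\rtimes_\beta\Gamma$ are non-isomorphic simple unital nuclear $\C$-algebras of density character $\fb$, although the induced $^*$-homomorphisms between them have asymptotically inner compositions.
\end{introthm}

Thus the bound in Theorem \ref{thm:A}(ii) and (iii) is optimal, both for unitary tensor categories acting on $\cO_2$ and for the trivial category. Also, the validity of \cite[Theorem D]{GN} for categories with $\aleph_1$ simple objects is independent of ZFC: it holds if $\fp>\aleph_1$ and fails if $\fb=\aleph_1$. The bound $\fp$ in Theorem \ref{thm:A}(i) is optimal for the conclusion stated there (Example \ref{ex:p}). If one only asks for nets in that conclusion, the least size of a counterexample lies between $\fp$ and $\fb$. We do not determine it when $\fp<\fb$.

A particular category may satisfy the intertwining theorem however large it is. For groups we find the exact condition.

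\begin{introdefn}\label{def:C}
A \emph{separable length function} on a discrete group $\Gamma$ is a map $\ell:\Gamma\to[0,\infty)$ such that $(g,h)\mapsto\ell(g^{-1}h)$ is a separable pseudometric. We call $\Gamma$ an \emph{Egorov group} if, whenever separable length functions $\ell_1\geq\ell_2\geq\cdots$ converge pointwise to $0$, there are sets $\Gamma_1\subset\Gamma_2\subset\cdots$ covering $\Gamma$ on each of which the convergence is uniform.
\end{introdefn}

\begin{introthm}\label{thm:D}
For a discrete group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is an Egorov group.
\item Theorem \ref{thm:A}\textup{(ii)} holds, with no bound on the weight, for all actions of $\Gamma$ on separable unital $\C$-algebras.
\item Theorem \ref{thm:A}\textup{(iii)} holds, with no bound on the weight, for all such actions.
\item Two actions of $\Gamma$ on separable unital nuclear $\C$-algebras are cocycle conjugate whenever there are equivariant $^*$-homomorphisms between them whose compositions are asymptotically inner as cocycle morphisms.
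\end{enumerate}
An abelian group satisfies these conditions if and only if its cardinality is less than $\fb$. Every infinite symmetric group satisfies them.
\end{introthm}

For instance, the sequential and asymptotic theorems hold for $\Sym(\N)$ and fail for $\mathbb R$, both regarded as discrete groups.

Let us mention the closest earlier work. Farah and Katsura showed that basic consequences of intertwining fail for non-separable algebras (\cite{FK}), and a transfinite intertwining under an exact conjugation hypothesis appears in \cite[Theorem 2.11]{FHRT}. Vaccaro extended Voiculescu's theorem to separably represented algebras of density character less than $\fp$ (\cite{Vaccaro}), which is a precedent for our use of $\fp$. The link between $\fb$ and Egorov-type convergence is well known for real functions (\cite{BRR}). We combine it with the usual two-sided and one-sided intertwining schemes (\cite{Rordam,Szabo,GN}). For separable algebras without an action, intertwining with multiplier unitaries and non-extendible maps was treated by Gabe in \cite[Section 6]{Gabe}, and the two-sided inner perturbations in the proof of Theorem \ref{thm:twosided} are in the spirit of that work. The maps in our counterexamples come from the proof of Kirchberg's $\cO_2$-absorption theorem (\cite{KP}). The main new ingredient is Lemma \ref{lem:key}, which uses $K$-theory to show that the small errors made in an intertwining have to accumulate.

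Theorem \ref{thm:A} is proved in Sections \ref{sec:approx}--\ref{sec:one}. Section \ref{sec:obs} develops the obstruction, which we apply to Theorem \ref{thm:B} in Section \ref{sec:O2} and to Theorem \ref{thm:D} in Section \ref{sec:groups}.

\section{Preliminaries}

\subsection{The cocycle category}
Let $\cC$ be a small $\C$-tensor category. We follow the conventions of \cite{GN}. An action $(A,F,J)$ is a $\C$-tensor functor from $\cC^{\mathrm{rev}}$ to the non-degenerate Hilbert $A$-bimodules, with unitaries $J_{X,Y}:F(Y)\boxtimes F(X)\to F(X\otimes Y)$. If $A$ is separable, each $F(X)$ is required to be separable. We write $|F|$ for the disjoint union of the spaces $F(X)$.

A \emph{cocycle morphism} $(A,F,J)\to(B,G,I)$ is a family of linear maps $h^X:F(X)\to G(X)$, natural in $X$, such that $\phi=h^{1_\cC}$ is a $^*$-homomorphism and
\begin{gather*}
h^X(a\rhd x\lhd a')=\phi(a)\rhd h^X(x)\lhd\phi(a'),\qquad
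\langle h^X(x),h^X(x')\rangle=\phi(\langle x,x'\rangle),\\
h^{X\otimes Y}(J_{X,Y}(y\boxtimes x))=I_{X,Y}(h^Y(y)\boxtimes h^X(x)).
\end{gather*}
We denote the whole family by $\phi$, regard it as a map $|F|\to|G|$, and write composition as juxtaposition. It is a \emph{cocycle conjugacy} if every $h^X$ is bijective. Convergence of cocycle morphisms means norm convergence at each point of $|F|$. Each $h^X$ is contractive, so composition is jointly continuous. A pointwise limit of cocycle morphisms is again a cocycle morphism.

A unitary $u\in\M(A)$ defines an isometric cocycle conjugacy by $\Ad(u)x=u\rhd x\lhd u^*$. Two cocycle morphisms $\theta$ and $\theta'$ are \emph{approximately unitarily equivalent} if $\Ad(u_\lambda)\theta\to\theta'$ for some net of multiplier unitaries. They are \emph{sequentially} so if the net can be taken to be a sequence. They are \emph{asymptotically unitarily equivalent} if it can be taken to be a strictly continuous path on $[0,\infty)$. The case $\theta'=\id$ defines the three notions of innerness.

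We call $\phi$ \emph{extendible} if it sends an approximate unit of $A$ to a net converging strictly to a projection in $\M(B)$. In that case there is a strictly continuous homomorphism $\phi^\dagger:\U(\M(A))\to\U(\M(B))$ with
\begin{equation}\label{eq:ext}
\phi\,\Ad(u)=\Ad(\phi^\dagger(u))\,\phi
\end{equation}
(see \cite[Sections 1 and 3]{GN}). Cocycle conjugacies are extendible.

\begin{defn}\label{def:weight}
A set $S\subset|F|$ \emph{generates} $(A,F,J)$ if the only family of closed subspaces $E(X)\subset F(X)$ which contains $S$ and is closed under the maps $F(f)$, the products $J_{X,Y}(y\boxtimes x)$ and the right action of $E(1_\cC)$ is the family $E(X)=F(X)$. The \emph{weight} of the action is the least cardinality of a generating set.
\end{defn}

A set of objects \emph{generates} $\cC$ if every object is a retract of a finite direct sum of tensor products of these objects and $1_\cC$. If $\cC$ is generated by $\kappa$ objects and $A$ is separable, the weight is at most $\max(\kappa,\aleph_0)$. For the trivial category and non-separable $A$, the weight is the density character of $A$.

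\begin{lemma}\label{lem:gen}
Let $S$ generate $(A,F,J)$ and let $\theta_\lambda,\theta'_\lambda:(A,F,J)\to(B,G,I)$ be nets of cocycle morphisms. If $\|\theta_\lambda x-\theta'_\lambda x\|\to0$ for all $x\in S$, then this holds for all $x\in|F|$. If $(\theta_\lambda x)$ is Cauchy for all $x\in S$, then $(\theta_\lambda)$ converges to a cocycle morphism.
\end{lemma}

\begin{proof}
By contractivity and the defining identities, the elements $x$ with $\|\theta_\lambda x-\theta_\lambda'x\|\to0$ form a family of subspaces as in Definition \ref{def:weight}. For the second claim, apply the first to the nets indexed by pairs of indices.
\end{proof}

In particular, our topology agrees with that of \cite{GN} when $\cC$ is semisimple.

\begin{example}\label{ex:group}
An action $\alpha$ of a discrete group $\Gamma$ on a unital $\C$-algebra $A$ gives an action of $\Hilb(\Gamma)$ with $F(\mathbb C_g)={}_{\alpha_g}A$. Write $1_g$ for the element $1$ of this bimodule. The elements $1_g$ and a dense subset of $A$ generate the action. Unital cocycle morphisms $(A,\alpha)\to(B,\beta)$ correspond to pairs $(\phi,c)$, where $\phi$ is a unital $^*$-homomorphism and $c:\Gamma\to\U(B)$ satisfies
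\[
c_{gh}=c_g\beta_g(c_h),\qquad \phi\circ\alpha_g=\Ad(c_g)\circ\beta_g\circ\phi .
\]
The correspondence is given by $1_g\mapsto c_g^*$. Equivariant maps have $c=1$, and $\Ad(u)$ has the cocycle $g\mapsto u\alpha_g(u)^*$.
\end{example}

\subsection{Cardinal invariants}
We refer to \cite{Blass}, and write $\N=\{1,2,\dots\}$. A family of functions $\N\to\N$ is \emph{unbounded} if no single function eventually dominates each of its members. The least size of such a family is $\fb$. A \emph{pseudo-intersection} of a family of subsets of $\N$ is an infinite set which is contained in each member up to a finite set. The cardinal $\fp$ is the least size of a family which has no pseudo-intersection although all its finite intersections are infinite.

We fix an unbounded family $\F$ of cardinality $\fb$. Enlarging its members, we assume that $f(j+1)\geq f(j)+j$ for all $f\in\F$ and $j\in\N$.

\subsection{Cuntz algebras}\label{sub:cuntz}
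We use the following results of Cuntz, Kirchberg and Phillips (see \cite[Chapters 4, 6 and 7]{Rordam}). Finite and countably infinite tensor powers of $\cO_2$ and $\cO_\infty$ are isomorphic to $\cO_2$ and $\cO_\infty$ respectively. The group $\U(\cO_2)$ is connected. Every non-zero corner of $\cO_\infty$ contains a projection with non-zero $K_0$-class, and it contains $\cO_2$ unitally if its unit has class $0$. If $R$ is simple, separable, unital and nuclear, then $R\otimes\cO_2\cong\cO_2$. Moreover, any two unital $^*$-homomorphisms from such an $R$ to $\cO_2$ are asymptotically unitarily equivalent (\cite{Phillips}; see also \cite[Theorem B]{Gabe}).

\section{Approximate unitary equivalence}\label{sec:approx}

In this and the next two sections we fix actions $(A,F,J)$ and $(B,G,I)$ of $\cC$. We start by passing from nets to sequences.

\begin{lemma}\label{lem:nets}
If $A$ is separable and $(A,F,J)$ has weight less than $\fp$, then every approximately inner endomorphism $\theta$ of $(A,F,J)$ is sequentially approximately inner.
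\end{lemma}

\begin{proof}
The group $\U(\M(A))$ is separable in the strict topology. Let $(u_n)$ list a countable dense subset, with each element repeated infinitely often. By non-degeneracy, $u\mapsto\Ad(u)x$ is strict-to-norm continuous for every $x\in|F|$. Let $S$ be a generating set with $|S|<\fp$. The sets
\[
\{n:\|\Ad(u_n)\theta x-x\|<1/k\},\qquad x\in S,\ k\in\N,
\]
have infinite finite intersections, and there are fewer than $\fp$ of them. Along a pseudo-intersection we have $\Ad(u_n)\theta\to\id$, by Lemma \ref{lem:gen}.
\end{proof}

The finite sets of a classical intertwining will be replaced by sets on which prescribed limits are uniform.

\begin{defn}\label{def:egorov}
Let $\theta_t$ and $\theta_t'$ be cocycle morphisms with a fixed domain and a fixed codomain, each of which is one of the two given actions. Here $t$ ranges over $\N$, or over $[0,\infty)$ with continuous dependence on $t$. If $A$ and $B$ are both unital, we require these morphisms to be unital. If the functions $\varepsilon_t(x)=\|\theta_tx-\theta_t'x\|$ converge pointwise to $0$ as $t\to\infty$, we call $(\varepsilon_t)$ a \emph{null family} on the domain.

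The two actions form an \emph{Egorov pair} if every countable set of null families on either action admits an \emph{adapted exhaustion}. By this we mean an increasing sequence of sets whose union generates that action, such that each of the given families converges uniformly on each of the sets.
\end{defn}

If $A$ and $B$ are unital and $\psi\phi$ and $\phi\psi$ are approximately inner, then $\psi\phi(1)=1$ and $\phi\psi(1)=1$, so $\phi$ and $\psi$ are unital. Hence the unitality requirement holds for all null families used in Sections \ref{sec:two} and \ref{sec:one}.

\begin{lemma}\label{lem:small}
Two actions of weight less than $\fb$ form an Egorov pair.
\end{lemma}

\begin{proof}
Let $\varepsilon^1,\varepsilon^2,\dots$ be null families on one of the actions, and let $S$ be a generating set with $|S|<\fb$. For $x\in S$ choose $f_x:\N\to\N$ such that $\varepsilon_t^i(x)\leq1/n$ whenever $i\leq n$ and $t\geq f_x(n)$. Some $f$ eventually dominates every $f_x$. The sets
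\[
S_k=\{x\in S: f_x(n)\leq f(n)\text{ for all }n\geq k\}
\]
form an adapted exhaustion.
\end{proof}

\begin{lemma}\label{lem:groupegorov}
Two actions of an Egorov group $\Gamma$ on separable unital $\C$-algebras form an Egorov pair.
\end{lemma}

\begin{proof}
Consider a null family $\varepsilon$, and let $c_t$ and $c_t'$ be the cocycles of the morphisms defining it. The cocycle identity gives
\[
\varepsilon_t(1_{g^{-1}h})=\|c_{t,g}^*c_{t,h}-(c'_{t,g})^*c'_{t,h}\|
=\|c_{t,h}(c'_{t,h})^*-c_{t,g}(c'_{t,g})^*\|.
\]
The functions $t\mapsto c_{t,g}(c_{t,g}')^*-1$ are continuous and vanish at infinity, so they lie in a separable Banach space. Hence $\ell^\varepsilon_m(g)=\sup_{t\geq m}\varepsilon_t(1_g)$ defines separable length functions which are bounded by $2$ and decrease pointwise to $0$.

Given null families $\varepsilon^1,\varepsilon^2,\dots$ on one of the actions, apply Definition \ref{def:C} to $\ell_m=\sum_i2^{-i}\ell_m^{\varepsilon^i}$ to obtain sets $\Gamma_k$. If $(a_k)$ is dense in the underlying algebra, the sets $\{1_g:g\in\Gamma_k\}\cup\{a_1,\dots,a_k\}$ form an adapted exhaustion.
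\end{proof}

\section{Two-sided Elliott intertwining}\label{sec:two}

\begin{lemma}\label{lem:backforth}
Suppose that the two actions form an Egorov pair. Let $\mathcal X$ and $\mathcal Y$ be countable sets of cocycle morphisms from $A$ to $B$ and from $B$ to $A$ respectively. Suppose that for each $\theta$ in either set there is a sequence $\theta^{[n]}$ in the other set with $\theta^{[n]}\theta\to\id$. Then every $\theta_0\in\mathcal X$ is the limit of a sequence of cocycle conjugacies $\Theta_m$, where each $\Theta_m$ is the limit of a sequence in $\mathcal X$ and each $\Theta_m^{-1}$ is the limit of a sequence in $\mathcal Y$.
\end{lemma}

\begin{proof}
Consider the countably many null families $x\mapsto\|\theta^{[n]}\theta\eta x-\eta x\|$, where $\theta\in\mathcal X\cup\mathcal Y$, and $\eta$ is an identity or a member of $\mathcal X\cup\mathcal Y$ composable with $\theta$. Let $S_k\subset|F|$ and $T_k\subset|G|$ be adapted exhaustions.

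Fix $m$. Put $E_k=S_{m+k}$ for even $k\geq0$ and $E_k=T_{m+k}$ for odd $k\geq1$. Recursively choose $\theta_{k+1}=\theta_k^{[n]}$, with $n$ so large that
\begin{equation}\label{eq:bf}
\|\theta_{k+1}\theta_kx-x\|\leq2^{-m-k},\qquad x\in E_k\cup\theta_{k-1}(E_{k-1}).
\end{equation}
The second set is omitted when $k=0$. For $x\in E_k$ we get
\[
\|\theta_{k+2}x-\theta_kx\|\leq\|x-\theta_{k+1}\theta_kx\|+\|\theta_{k+2}\theta_{k+1}\theta_kx-\theta_kx\|\leq2^{1-m-k}.
\]
Since $E_k\subset E_{k+2}$, Lemma \ref{lem:gen} shows that $(\theta_{2k})$ and $(\theta_{2k+1})$ converge to cocycle morphisms. By \eqref{eq:bf} and Lemma \ref{lem:gen} the two limits are mutually inverse. The first limit $\Theta_m$ satisfies $\|\Theta_mx-\theta_0x\|\leq2^{2-m}$ for $x\in S_m$. Hence $\Theta_m\to\theta_0$.
\end{proof}

\begin{theorem}\label{thm:twosided}
Let $\phi$ and $\psi$ be cocycle morphisms in opposite directions between the members of an Egorov pair. If $\psi\phi$ and $\phi\psi$ are sequentially approximately inner, then $\phi$ and $\psi$ are sequentially approximately unitarily equivalent to mutually inverse cocycle conjugacies.
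\end{theorem}

\begin{proof}
Say that $\phi$ has domain $A$. Choose unitaries with $\Ad(u_n)\psi\phi\to\id$ and $\Ad(v_n)\phi\psi\to\id$. Let $U$ and $V$ be the countable groups generated by the $u_n$ and by the $v_n$ respectively. For $u\in U$ and $v\in V$ we have
\[
\big(\Ad(u^*u_n)\,\psi\,\Ad(v^*)\big)\big(\Ad(v)\,\phi\,\Ad(u)\big)\longrightarrow\id,
\]
and similarly with the roles of $A$ and $B$ exchanged. So Lemma \ref{lem:backforth} applies, in both directions, to the sets $\{\Ad(v)\phi\Ad(u)\}$ and $\{\Ad(u)\psi\Ad(v)\}$. It gives cocycle conjugacies $\Phi_n\to\phi$ and $\Psi_n\to\psi$. By \eqref{eq:ext} for $\Phi_n$, every $u\in\U(\M(A))$ and $x\in|F|$ satisfy
\begin{equation}\label{eq:appext}
\|\Ad(\Phi_n^\dagger(u))\phi x-\phi\Ad(u)x\|\leq\|\phi x-\Phi_nx\|+\|\Phi_n\Ad(u)x-\phi\Ad(u)x\|\to0.
\end{equation}

Now enlarge $U$ and $V$ to countable groups with $\Phi_n^\dagger(U)\subset V$ and $\Psi_n^\dagger(V)\subset U$ for all $n$. Put
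\[
\mathcal X=\{\Ad(v)\phi:v\in V\},\qquad\mathcal Y=\{\Ad(u)\psi:u\in U\}.
\]
For $\theta=\Ad(u)\psi\in\mathcal Y$ let $\theta^{[n]}=\Ad(v_n\Phi_n^\dagger(u^*))\phi\in\mathcal X$. By \eqref{eq:appext}, $\theta^{[n]}\theta-\Ad(v_n)\phi\psi$ tends to $0$ pointwise, so $\theta^{[n]}\theta\to\id$. Elements of $\mathcal X$ are handled in the same way using $\Psi_n$. A second application of Lemma \ref{lem:backforth} finishes the proof.
\end{proof}

Theorem \ref{thm:A}(ii) follows from Theorem \ref{thm:twosided} and Lemma \ref{lem:small}. Part (i) then follows from Lemma \ref{lem:nets}, as $\fp\leq\fb$. The next example shows that (i) fails for $\fp$ objects.

\begin{example}\label{ex:p}
Let $\mathcal N$ be a family of size $\fp$ as in the definition of $\fp$, containing all cofinite sets. Let $A$ be the universal $\C$-algebra generated by commuting unitaries $c_0,c_1,\dots$ and $z_1,z_2,\dots$. Define commuting automorphisms $\tau$ and $\tau_N$, for $N\in\mathcal N$, which fix every $c_n$ and satisfy
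\[
\tau(z_n)=c_0z_n,\qquad\tau_N(z_n)=z_n\ \ (n\in N),\qquad\tau_N(z_n)=c_nz_n\ \ (n\notin N).
\]
They give an action of the free abelian group of rank $\fp$. Along the filter generated by $\mathcal N$, the cocycle morphisms $\Ad(z_n)$ converge to $\phi=(\id,\chi)$, where $\chi_\tau=c_0^*$ and $\chi_{\tau_N}=1$. So $\phi$ and $\psi=\id$ have approximately inner compositions.

The conclusion of Theorem \ref{thm:A}(i) would give a sequence of unitaries with $\Ad(u_k)\to\phi$. Each $u_k$ is homotopic to a unique monomial in the generators. Let $m_{k,n}$ be the exponent of $z_n$ in it. Since $u_k\tau(u_k)^*\to c_0^*$, we have $\sum_nm_{k,n}=1$ for large $k$, so we can pick $n_k$ with $m_{k,n_k}\neq0$. Since $u_k\tau_N(u_k)^*\to1$, we have $n_k\in N$ for large $k$, for each $N\in\mathcal N$. Thus $\{n_k\}$ is a pseudo-intersection, which is a contradiction.
\end{example}

\begin{rmk}
Without separability, nets do not suffice even at weight $\aleph_1$. Let $E$ be generated by isometries $(s_i)_{i<\omega_1}$ with orthogonal ranges. Put $A=E\otimes\mathbb K(\ell^2(\omega_1))$ and $B=E\otimes\mathbb K(\ell^2(\omega))$. Let $\psi$ be the inclusion and let $\phi(x\otimes e_{ij})=s_ixs_j^*\otimes e_{00}$. On each finite matrix corner, both compositions are implemented by partial isometries, which dilate to unitaries in a larger matrix corner. So they are approximately inner. However, $B$ is $\sigma$-unital and $A$ is not.
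\end{rmk}

\section{One-sided intertwining}\label{sec:one}

Together with Lemma \ref{lem:small}, the following result proves Theorem \ref{thm:A}(iii).

\begin{theorem}\label{thm:asymp}
Let $\phi:(A,F,J)\to(B,G,I)$ and $\psi:(B,G,I)\to(A,F,J)$ be cocycle morphisms between the members of an Egorov pair, with $\phi$ extendible. If $\psi\phi$ and $\phi\psi$ are asymptotically inner, then $\phi$ and $\psi$ are asymptotically unitarily equivalent to mutually inverse cocycle conjugacies.
\end{theorem}

\begin{proof}
Choose paths with $\Ad(u_t)\psi\phi\to\id$ and $\Ad(v_t)\phi\psi\to\id$. The first limit shows that $\phi$ is isometric. Put $\lambda_t=\Ad(u_t)\psi$ and $z_t=v_t\phi^\dagger(u_t)^*$. By \eqref{eq:ext},
\[
\Ad(z_t)\phi\lambda_t=\Ad(v_t)\phi\psi\longrightarrow\id.
\]
Composing with $\phi$ on the right and using $\lambda_t\phi\to\id$ gives $\Ad(z_t)\phi\to\phi$.

Let $W$ be the group generated by the $z_n$, $n\in\N$. Take exhaustions $S_k\subset|F|$ and $T_k\subset|G|$ adapted to the null families
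\[
\|\Ad(z_t)\phi x-\phi x\|,\quad\|\Ad(z_t)\phi\mu y-\phi\mu y\|,\quad\|\Ad(z_t)\phi\lambda_t\Ad(w)y-\Ad(w)y\|,
\]
where $w\in W$ and $\mu$ ranges over the maps $\lambda_n\Ad(w)$ with $n\in\N$.

Put $w_1=1$. Given $w_k\in W$ and maps $\mu_1,\dots,\mu_{k-1}$ of this form, choose an integer $s_k$ such that
\begin{equation}\label{eq:one1}
\|\Ad(z_t)\phi x-\phi x\|\leq2^{-k},\qquad t\geq s_k,\quad x\in S_k\cup\bigcup_{i<k}\mu_i(T_k).
\end{equation}
Using the third null family with $w=z_{s_k}w_k^*$, choose an integer $t_k>s_k$ such that $\mu_k=\lambda_{t_k}\Ad(z_{s_k}w_k^*)$ and $w_{k+1}=w_kz_{s_k}^*z_{t_k}$ satisfy
\begin{equation}\label{eq:one2}
\|\Ad(w_{k+1})\phi\mu_ky-y\|\leq2^{-k},\qquad y\in T_k.
\end{equation}

Define a strictly continuous path by $w_r=1$ for $r\leq1$ and
\[
w_r=w_kz_{s_k}^*z_{s_k+(r-k)(t_k-s_k)},\qquad r\in[k,k+1].
\]
For such $r$ and for $x$ as in \eqref{eq:one1}, we have $\|\Ad(w_r)\phi x-\Ad(w_k)\phi x\|\leq2^{1-k}$. By Lemma \ref{lem:gen}, $\Ad(w_r)\phi$ converges to an isometric cocycle morphism $\Phi$. The same estimate and \eqref{eq:one2} give
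\[
\|\Phi\mu_ky-y\|\leq2^{-k}+\sum_{i>k}2^{1-i}=3\cdot2^{-k},\qquad y\in T_k.
\]
So $\Phi\mu_k\to\id$. Thus $\Phi$ has dense range in every $G(X)$, and it is a cocycle conjugacy.

Finally, $\Ad(v_tw_t^*)\Phi\psi-\Ad(v_t)\phi\psi\to0$ pointwise, so $\Ad(v_tw_t^*)\Phi\psi\to\id$. Applying $\Phi^{-1}$ and \eqref{eq:ext} shows that $\psi$ is asymptotically unitarily equivalent to $\Phi^{-1}$.
\end{proof}

\section{An obstruction to cocycle conjugacy}\label{sec:obs}

Let $s_0,s_1,\dots$ be the generators of $\cO_\infty$, and let $\cO$ be the corner of $\cO_\infty$ cut down by $1-s_0s_0^*$. Its unit has $K_0$-class $0$. Let $P=\bigotimes_{n\geq1}\cO^{(n)}$ be the tensor product of copies of $\cO$.

\begin{defn}
A \emph{tail} in a unital $\C$-algebra is a decreasing sequence $(D_k)$ of unital $\C$-subalgebras, each isomorphic to $\cO_2$, such that
\[
\sup_{d\in\U(D_k)}\|[d,x]\|\longrightarrow0
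\]
for every element $x$ of the algebra. It is \emph{invariant} for an action $\beta$ of $\Gamma$ if also $\sup_{d\in\U(D_k)}\|\beta_g(d)-d\|\to0$ for every $g\in\Gamma$.
\end{defn}

All the pairs of actions in Sections \ref{sec:O2} and \ref{sec:groups} have the following form.

\begin{lemma}\label{lem:model}
Let $Z$ be a separable unital nuclear $\C$-algebra and let $\gamma$ be an action of a discrete group $\Gamma$ on $C=Z\otimes P$. Suppose that for each $g\in\Gamma$ there are unitaries $c_{g,n}\in C$ such that
\begin{equation}\label{eq:model}
\gamma_g=\Ad(c_{g,n})\ \text{ on }\ \cO^{(n)}\otimes\cO^{(n+1)},\qquad\lim_{n\to\infty}\|c_{g,n}-1\|=0.
\end{equation}
Put $(A,\alpha)=(\cO_2\otimes C,\id\otimes\gamma)$ and $(B,\beta)=(\cO\otimes C,\id\otimes\gamma)$. Then there are unital equivariant $^*$-homomorphisms $\phi:A\to B$ and $\psi:B\to A$ whose compositions are asymptotically inner as cocycle morphisms. If $\alpha$ and $\beta$ are cocycle conjugate, then $(B,\beta)$ has an invariant tail.
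\end{lemma}

\begin{proof}
Choose unital $^*$-homomorphisms $\iota:\cO_2\to\cO$ and $\iota':\cO\to\cO_2$. Put $\phi=\iota\otimes\id$ and $\psi=\iota'\otimes\id$.

Unital $^*$-homomorphisms $\cO_2\to\cO_2\otimes\cO_2$ are parametrised by the connected group $\U(\cO_2\otimes\cO_2)$, so the two factor embeddings are homotopic. Composing with $\iota\otimes\iota$ and concatenating, we obtain a continuous path of unital $^*$-homomorphisms $\rho_t:\cO_2\to P$, $t\geq1$, with range in $\cO^{(n)}\otimes\cO^{(n+1)}$ for $t\in[n,n+1]$.

Let $(R,\kappa)$ be $(\cO_2,\iota'\iota)$ or $(\cO,\iota\iota')$. By Section \ref{sub:cuntz} there is a continuous path of unitaries $y_t\in R\otimes\cO_2$ with $\Ad(y_t)(\kappa(x)\otimes1)\to x\otimes1$ for all $x\in R$. The path $u_t=(\id\otimes\rho_t)(y_t)$ asymptotically commutes with $C$. Hence $\Ad(u_t)\circ(\kappa\otimes\id)\to\id$ on $R\otimes C$. By \eqref{eq:model}, $\|(\id\otimes\gamma_g)(u_t)-u_t\|\to0$. By Example \ref{ex:group}, this proves the first claim.

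Writing $\cO_2\cong\cO_2^{\otimes\infty}$ in the first tensor factor gives an invariant tail in $(A,\alpha)$. A cocycle conjugacy carries it to an invariant tail in $(B,\beta)$, because a tail asymptotically commutes with each value of the cocycle.
\end{proof}

We next show that every tail is moved by unitaries which act very little on each single factor $\cO^{(n)}$.

Represent $\cO_\infty$ on the $\ell^2$-space of the sequences in $\{0,1,2,\dots\}$ which are eventually equal to $1$, with $s_i$ prefixing the letter $i$. Then $\cO$ acts unitally on a subspace $\cH_0$. The projections $q_r=s_1^r(s_1^*)^r\in\cO$, $r\geq1$, decrease strongly to the rank one projection onto $\Omega=\delta_{111\cdots}$. Represent $P$ on $\cH=\bigotimes_n(\cH_0,\Omega)$, and let $\Pi_N$ be the projection onto $\cH_0^{\otimes N}\otimes\Omega\otimes\Omega\otimes\cdots$. For a finite non-empty interval $L\subset\N$ put
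\[
Q_L=\prod_{n\in L}q_{\max L}^{(n)}\in P.
\]
These projections commute, and $Q_{(N,b]}\to\Pi_N$ strongly as $b\to\infty$.

A \emph{counter} is a sum $H=\sum_{i=1}^l(1-Q_{L_i})$, where $l\geq0$ and the intervals $L_i$ are pairwise disjoint. Its \emph{support} is $\bigcup_iL_i$. Only finitely many counters are supported in a given finite set. If $H$ is supported in $(N,\infty)$, then $H\Pi_N=0$.

\begin{lemma}\label{lem:key}
Let $R$ be a non-zero corner of $\cO_\infty$, represented unitally on a Hilbert space $\cK$, and put $R_N=R\otimes\cO^{(1)}\otimes\dots\otimes\cO^{(N)}$. Let $\cB$ be a simple $\C$-algebra of operators on $\cK\otimes\cH$ containing $R\otimes P$. Writing $\Pi_N$ for $1\otimes\Pi_N$, suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Pi_N\cB\Pi_N\subset R_N\Pi_N$ for all $N$;
\item $\|[Q_L,x]\|\to0$ as $\min L\to\infty$, for all $x\in\cB$.
\end{enumerate}
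If $(D_k)$ is a tail in $\cB$, then for all $j,N\in\N$ there are a counter $H$ supported in $(N,\infty)$ and a unitary $d\in D_N$ with $\|[e^{iH/j},d]\|>1$.
\end{lemma}

\begin{proof}
We first claim that for every $n$ there are an interval $L_n\subset(n,\infty)$ and a unitary $d_n\in D_n$ with
\begin{equation}\label{eq:step1}
\|[Q_{L_n},d_n]\|>1/2.
\end{equation}
Suppose this fails for some $n$. By the Russo--Dye theorem and a strong limit, $\|[\Pi_n,x]\|\leq1/2$ for every contraction $x\in D_n$. The algebra $R_n$ commutes with $\Pi_n$ and acts faithfully on its range. So by (a), the formula $\Pi_nx\Pi_n=E(x)\Pi_n$ defines a unital completely positive $R_n$-bimodule map $E:\cB\to R_n$. For contractions $x,y\in D_n$,
\[
\|E(xy)-E(x)E(y)\|=\|\Pi_nx(1-\Pi_n)y\Pi_n\|\leq1/4.
\]
For $k\geq n$, let $t_1,t_2$ be Cuntz generators of $D_k$ and form the row $V_k=(E(t_1),E(t_2))$. Then $\|V_k^*V_k-1\|\leq1/2$ and $\|V_kV_k^*-1\|\leq1/2$. Hence $W_k=V_k(V_k^*V_k)^{-1/2}$ satisfies $W_k^*W_k=1$ and $W_kW_k^*=1$. As $k\to\infty$, the entries of $V_k$, and therefore those of $W_k$, asymptotically commute with $R_n$. Thus $W_k(p\oplus p)W_k^*\to p$ for every projection $p\in R_n$, which forces $[p]=0$ in $K_0(R_n)$. This is impossible, as $R_n$ is isomorphic to a non-zero corner of $\cO_\infty$. The claim follows.

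Now fix $j$ and $N$, and write $c(H,d)=e^{iH/j}de^{-iH/j}d^*$. Let $\Sigma\subset\T$ be the closure of the union of the spectra of the unitaries $c(H,d)$, where $H$ is a counter supported in $(N,\infty)$ and $d\in\U(D_N)$. Note that $1\in\Sigma$.

Let $\cB_\infty=\ell^\infty(\cB)/c_0(\cB)$. The sequences $(Q_{L_n})$ and $(d_n)$ define elements of $\cB_\infty\cap\cB'$. So $c_n=c(1-Q_{L_n},d_n)$ defines a unitary $c_\infty$ in this algebra. Since
\[
\|c_n-1\|=|e^{i/j}-1|\,\|[Q_{L_n},d_n]\|,
\]
\eqref{eq:step1} shows that $c_\infty$ has a spectral value $\eta\neq1$.

Take $H$ and $d$ as in the definition of $\Sigma$. For large $n$, the pair $(H+1-Q_{L_n},dd_n)$ is of the same kind, and the sequence $c(H+1-Q_{L_n},dd_n)$ represents $c(H,d)c_\infty$. Hence the spectrum of $c(H,d)c_\infty$ lies in $\Sigma$. As $\cB$ is simple and unital, $xy\neq0$ for all non-zero $x\in\cB$ and $y\in\cB_\infty\cap\cB'$. The joint spectrum of $c(H,d)$ and $c_\infty$ is therefore the product of their spectra. It follows that $\eta\Sigma\subset\Sigma$, so $\Sigma$ contains all positive powers of $\eta$. One of these has distance greater than $1$ from $1$. Thus $\|c(H,d)-1\|>1$ for some $H$ and $d$, as required.
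\end{proof}

\section{Actions on the Cuntz algebra}\label{sec:O2}

In this section we prove Theorem \ref{thm:B}. We use an auxiliary tensor factor to let a single automorphism test all the counters supported in a given interval.

For $f\in\F$ and $j\geq1$ write $[f,j]=(f(1),\dots,f(j+1))$. These finite sequences form a countable set. For each such sequence $s$ let $Z_s$ be a copy of $\cO_\infty$, and put $Z=\bigotimes_sZ_s$ and $C=Z\otimes P$. For $s=[f,j]$, choose non-zero projections $p_{s,H}\in Z_s$ with sum $1$, indexed by the counters $H$ supported in $(f(j),f(j+1)]$. Define
\[
w_s=\sum_Hp_{s,H}\otimes e^{iH/j}\in\U(C).
\]
These unitaries commute with one another. For fixed $f$, any finitely many tensor factors of $C$ commute with $w_{[f,j]}$ once $j$ is large. Hence
\[
\gamma_f=\lim_{j\to\infty}\Ad\big(w_{[f,1]}\cdots w_{[f,j]}\big),\qquad f\in\F,
\]
are commuting automorphisms of $C$. They define an action $\gamma$ of the free abelian group $\Gamma$ on $\F$, which fixes every $p_{s,H}$ and every $Q_L$. Define $(A,\alpha)$ and $(B,\beta)$ as in Lemma \ref{lem:model}.

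\begin{lemma}\label{lem:outer}
The action $\gamma$ satisfies \eqref{eq:model}, and $\alpha_g$ and $\beta_g$ are outer for all $g\neq0$.
\end{lemma}

\begin{proof}
Fix $n$. Define $w_s'$ in the same way as $w_s$, but keep in each exponent only those terms of $H$ whose intervals meet $\{n,n+1\}$. There are at most two such terms, so $\|w'_{[f,j]}-1\|\leq2/j$. The discarded terms commute with $\cO^{(n)}\otimes\cO^{(n+1)}$. Moreover, $w'_{[f,j]}=1$ except for at most two values of $j$, and for fixed $f$ these values tend to infinity with $n$. So $c_{f,n}=\prod_jw'_{[f,j]}$ satisfies \eqref{eq:model}. For $g=\sum_fn_ff$ take $c_{g,n}=\prod_fc_{f,n}^{n_f}$.

Now suppose that $n_f\neq0$. For large $j$, the sequence $s=[f,j]$ is not an initial segment of any other function occurring in $g$. The counter $H=\sum_{n=f(j)+1}^{f(j)+j}(1-Q_{\{n\}})$ has $j$ in its spectrum. Choose $x_j\in p_{s,H}Z_sp_{s,0}$ of norm one. Then $\gamma_g(x_j)=x_j\otimes e^{in_fH/j}$, so
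\[
\|\gamma_g(x_j)-x_j\|\geq|e^{in_f}-1|>0.
\]
Since $(x_j)$ is a central sequence in both $A$ and $B$, neither $\alpha_g$ nor $\beta_g$ is inner.
\end{proof}

The reduced crossed product of a simple $\C$-algebra by an outer action of a discrete group is simple (\cite[Theorem 3.1]{Kishimoto}). As $\Gamma$ is abelian, $A\rtimes\Gamma$ and $\cB=B\rtimes\Gamma$ are simple, unital and nuclear. Both have density character $\fb$.

\begin{prop}\label{prop:notail}
The $\C$-algebra $\cB$ has no tail.
\end{prop}

\begin{proof}
We first check the hypotheses of Lemma \ref{lem:key}. The algebra $R=\cO\otimes Z$ is isomorphic to a corner of $\cO_\infty$, and $B=R\otimes P$ acts on $\cK\otimes\cH$. We have $w_{[f,j]}\Pi_N=\Pi_N$ whenever $f(j)\geq N$, and $\Pi_N\to1$ strongly. Hence the products $w_{[f,1]}\cdots w_{[f,j]}$ converge $^*$-strongly to commuting unitaries $U_f$ implementing $\beta_f$. This gives a representation of $\cB$, which is faithful by simplicity. Each $U_g$ agrees on the range of $\Pi_N$ with an element of $B$, and $\Pi_NB\Pi_N\subset R_N\Pi_N$. This proves (a). Condition (b) holds on $B$, and every $U_g$ commutes with every $Q_L$, so (b) holds on $\cB$.

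For $s=[f,j]$ define $V_{f,j}\in\cB$ by
\begin{equation}\label{eq:split}
U_f=w_{f,<j}\,w_s\,V_{f,j},\qquad\text{where }\ w_{f,<j}=w_{[f,1]}\cdots w_{[f,j-1]}.
\end{equation}
Both $V_{f,j}$ and $p_{s,H}$ commute with every $U_g$. They also commute with any given finitely many tensor factors of $B$ as soon as $f(j+1)$ is large enough. So for each $x\in\cB$,
\begin{equation}\label{eq:far}
\|[V_{f,j},x]\|\to0,\qquad\|[p_{s,H},x]\|\to0,\qquad\|p_{s,H}x\|\to\|x\|
\end{equation}
as $f(j+1)\to\infty$, uniformly in $f$, $j$ and $H$. The last limit holds because multiplication by a central sequence of non-zero projections is a non-zero, hence isometric, $^*$-homomorphism $\cB\to\cB_\infty$.

Suppose that $(D_k)$ is a tail, and fix $j\leq N$. As $f$ ranges over the functions in $\F$ with $f(j)=N$, the unitary $w_{f,<j}$ takes only finitely many values. Choose $k\geq N$ such that $\|[w_{f,<j},d]\|\leq1/4$ for all these values and all $d\in\U(D_k)$. Lemma \ref{lem:key} gives a counter $H$ supported in $(N,\infty)$ and a unitary $d=d_{j,N}\in D_k$ with $\|[e^{iH/j},d]\|>1$.

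If $f(j)=N$ and $f(j+1)$ is large, then $p_{s,H}$ is defined for $s=[f,j]$, and $p_{s,H}w_s=p_{s,H}e^{iH/j}$. By \eqref{eq:far},
\[
\|p_{s,H}[w_s,d]\|\longrightarrow\|[e^{iH/j},d]\|>1\qquad\text{as }f(j+1)\to\infty.
\]
Hence there is $b(j,N)\in\N$ such that $\|[w_s,d]\|>1$ and $\|[V_{f,j},d]\|\leq1/4$ whenever $f(j)=N$ and $f(j+1)\geq b(j,N)$. For these $f$, \eqref{eq:split} gives
\begin{equation}\label{eq:moved}
\|[U_f,d_{j,N}]\|>1/2.
\end{equation}

Choose a strictly increasing $h:\N\to\N$ with $h(N)\geq\max_{j\leq N}b(j,N)$. If $f(j+1)<h(f(j))$ for all large $j$, then $f$ is eventually dominated by $j\mapsto h^{\circ j}(j)$, where $h^{\circ j}$ is the $j$-th iterate of $h$. Since $\F$ is unbounded, some $f\in\F$ satisfies $f(j+1)\geq h(f(j))$ for infinitely many $j$. For these $j$, \eqref{eq:moved} holds with $N=f(j)$, and $d_{j,N}\in D_{f(j)}$. This contradicts the definition of a tail.
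\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Lemmas \ref{lem:model} and \ref{lem:outer} provide the equivariant maps. As $C$ is simple, separable, unital and nuclear, $A\cong\cO_2$. Theorem \ref{thm:A} for the trivial category then gives $B\cong\cO_2$. The implementing paths are asymptotically fixed by each element of $\Gamma$, so they also show that the induced maps on the crossed products have asymptotically inner compositions.

The algebra $A\rtimes\Gamma=\cO_2\otimes(C\rtimes\Gamma)$ has a tail, whereas $B\rtimes\Gamma$ has none by Proposition \ref{prop:notail}. So the crossed products are not isomorphic. In particular, $\alpha$ and $\beta$ are not cocycle conjugate.
\end{proof}

\section{Actions of discrete groups}\label{sec:groups}

It remains to prove Theorem \ref{thm:D}. By Lemma \ref{lem:groupegorov} and Theorems \ref{thm:twosided} and \ref{thm:asymp}, condition (i) implies (ii) and (iii). Each of these implies (iv). The next result completes the proof of the equivalence.

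\begin{prop}
A discrete group $\Gamma$ which satisfies Theorem \ref{thm:D}\textup{(iv)} is an Egorov group.
\end{prop}

\begin{proof}
Let $(\ell_m)$ be separable length functions decreasing pointwise to $0$. Let $(j_m,H_m)_{m\geq1}$ list all pairs consisting of a positive integer and a counter, with each pair occurring infinitely often. Put $h_m=\min(\ell_m,1/j_m)\in\ell^\infty(\Gamma)$, and let $(\sigma_g\xi)(x)=\xi(g^{-1}x)$ be the translation action. Since
\[
\|\sigma_gh_m-\sigma_{g'}h_m\|\leq\ell_m(g^{-1}g'),
\]
the unital $\C$-algebra $Y\subset\ell^\infty(\Gamma)$ generated by the translates of the $h_m$ is separable. Define actions on $Y\otimes P$ by
\[
\gamma^\infty_g=\sigma_g\otimes\id,\qquad\gamma_g^m=\Ad\big(e^{i(h_m-\sigma_gh_m)\otimes H_m}\big)\circ\gamma_g^\infty.
\]
Here $\gamma^m$ is the conjugate of $\gamma^\infty$ by $\Ad(e^{ih_m\otimes H_m})$.

At most $N$ terms of $H_m$ fail to commute with $\cO^{(1)}\otimes\dots\otimes\cO^{(N)}$. So
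\[
\|\gamma_g^m(y)-\gamma_g^\infty(y)\|\leq2N\ell_m(g)\|y\|,\qquad y\in Y\otimes\cO^{(1)}\otimes\dots\otimes\cO^{(N)}.
\]
Thus $\gamma_g^m\to\gamma_g^\infty$ pointwise. These actions therefore assemble into an action $\gamma$ on $C=Z\otimes P$, where $Z$ is the algebra of convergent sequences in $Y$.

To check \eqref{eq:model}, let $H_{m,n}$ be the sum of those terms of $H_m$ whose intervals meet $\{n,n+1\}$. Let $c_{g,n}$ have $m$-th coordinate $e^{i(h_m-\sigma_gh_m)\otimes H_{m,n}}$. This coordinate is within $2\ell_m(g)$ of $1$, and for fixed $m$ it equals $1$ when $n$ is large. So $c_{g,n}\in C$ and $c_{g,n}\to1$ as $n\to\infty$. By Lemma \ref{lem:model} and the hypothesis, $(B,\beta)=(\cO\otimes C,\id\otimes\gamma)$ has an invariant tail $(D_k)$.

Write $d(m,x)\in\cO\otimes P$ for the value of $d\in B$ at $m\in\N\cup\{\infty\}$ and $x\in\Gamma$, and write $1_\Gamma$ for the identity of $\Gamma$. Evaluation at $(\infty,1_\Gamma)$ is surjective, and it is injective on each $D_k$. So it carries $(D_k)$ to a tail in $\cO\otimes P$. Apply Lemma \ref{lem:key} with $R=\cO$ and $\cB=\cO\otimes P$. For each $j$ we get a counter $H$ and a unitary $d_j\in D_j$ such that $a=d_j(\infty,1_\Gamma)$ satisfies $\|[e^{iH/j},a]\|>1$. Choose $m=m(j)$ with $(j_m,H_m)=(j,H)$, so large that
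\[
\|d_j(m,x)-d_j(\infty,x)\|\leq1/4,\qquad x\in\Gamma.
\]

Suppose that $\ell_m(g)\geq1/j$, so that $(h_m-\sigma_gh_m)(1_\Gamma)=-1/j$. Put $\delta=\|\beta_g(d_j)-d_j\|$. Evaluating at $(\infty,1_\Gamma)$ and at $(m,1_\Gamma)$ gives
\[
\|d_j(\infty,g^{-1})-a\|\leq\delta,\qquad\|\Ad(e^{-iH/j})(d_j(m,g^{-1}))-d_j(m,1_\Gamma)\|\leq\delta.
\]
Therefore $1<\|\Ad(e^{-iH/j})(a)-a\|\leq2\delta+1/2$, and $\delta>1/4$. As the tail is invariant, for fixed $g$ this happens for only finitely many $j$. So the sets
\[
\Gamma_k=\{g\in\Gamma:\ell_{m(j)}(g)<1/j\text{ for all }j\geq k\}
\]
cover $\Gamma$. Since $(\ell_m)$ is decreasing, it converges uniformly on each of them.
\end{proof}

We finish with the last two assertions of Theorem \ref{thm:D}.

\begin{prop}
An abelian group is an Egorov group if and only if its cardinality is less than $\fb$. The group of all permutations of an infinite set is an Egorov group.
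\end{prop}

\begin{proof}
Every group of cardinality less than $\fb$ is an Egorov group, by the argument of Lemma \ref{lem:small}.

Let $\Gamma$ be abelian with $|\Gamma|\geq\fb$. A maximal independent subset of an uncountable abelian group has the cardinality of the group. So $\Gamma$ contains a direct sum of non-trivial cyclic groups $\langle g_f\rangle$, $f\in\F$. Choose a character of $\langle g_f\rangle$ whose value $\zeta_f$ at $g_f$ satisfies $|\zeta_f-1|\geq1$.

Let $\Lambda$ be the group of sequences $(\xi_n)$ of measurable functions $[0,1]\to\T$ such that the measure of $\{\xi_n\neq1\}$ tends to $0$. Let $\pi(g_f)_n$ be equal to $\zeta_f$ on $[0,1/j]$ and to $1$ elsewhere, where $j$ is least with $n\leq f(j)$. As $\Lambda$ is abelian and divisible, $\pi$ extends to a homomorphism $\Gamma\to\Lambda$. The functions
\[
\ell_m(g)=\sup_{n\geq m}\|\pi(g)_n-1\|_{L^1}
\]
decrease pointwise to $0$. They are separable length functions because $c_0(L^1[0,1])$ is separable. Also $\ell_{f(j)}(g_f)\geq1/j$. If sets $\Gamma_j$ as in Definition \ref{def:C} existed, we could choose $m(j)$ with $\ell_{m(j)}<1/j$ on $\Gamma_j$. Then $m(j)>f(j)$ whenever $g_f\in\Gamma_j$, which contradicts the unboundedness of $\F$.

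Finally, let $\Gamma$ be an infinite symmetric group. We use the following consequence of \cite[Lemmas 3 and 4]{Bergman}. There is an absolute constant $K$ such that, whenever $\Gamma$ is the union of an increasing sequence of symmetric sets $W_m$ containing the identity, $W_m^K=\Gamma$ for some $m$. Apply this to $W_m=\{g:\ell_m(g)\leq\varepsilon\}$, where $(\ell_m)$ is as in Definition \ref{def:C} and $\varepsilon>0$. It gives $\ell_m\leq K\varepsilon$ for large $m$. So $\ell_m\to0$ uniformly on $\Gamma$.
\end{proof}

\end{document}
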